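\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Ass}[The]{Assumption}

\begin{document}

\begin{center}
{\Large Sharp ergodicity criteria for stationary product measures of conservative particle systems}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider particle systems on $W^S$, with $W=\{0,\dots,N\}$ or $W=\N$, in which a particle jumps from $x$ to $y$ at rate $p(x,y)b(\eta_x,\eta_y)$ and $b$ is bounded. We find all stationary product measures, with no restriction on the range of $p$, no algebraic hypothesis on $b$ and no prescribed form of the marginals.

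Our main theorem gives a necessary and sufficient condition on $b$ for ergodicity of these measures to be equivalent to the presence of infinitely many particles. It does the same for the absence of atoms. For monotone $b$ one explicit series decides ergodicity. For general $b$ there is an exact criterion in terms of blocks of sites, and we show that series involving a bounded number of sites cannot replace it. These results answer two questions of Kraaij.

Finally, we prove that a stationary product measure is ergodic exactly when the partial sums have a trivial tail, and that this equivalence, previously stated for all stationary measures, is false in that generality.
\end{abstract}

\section{Introduction}

The exclusion, zero range and misanthrope processes have stationary product measures $\mu_\lambda$ indexed by a profile $(\lambda_x)_{x\in S}$, see \cite{Liggett,Andjel,Cocozza}. Bramson and Liggett \cite{BL} found the admissible profiles for exclusion. Kraaij \cite{Kraaij} did so for rates $p(x,y)b(\eta_x,\eta_y)$, assuming that $p$ has finite range, that $b$ satisfies an identity of Cocozza-Thivent \cite{Cocozza}, and that the marginals belong to a given exponential family. He asked whether the range can be infinite. For translation invariant kernels and measures on $\Z^d$, necessary and sufficient conditions are due to Fajfrov\'a, Gobron and Saada \cite{FGS}.

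\bigskip

Ergodicity of product measures was treated by Jung \cite{Jung} for exclusion and by Sethuraman \cite{Seth} for the zero range process. Bal\'azs and Bowen \cite{BB} decomposed one-dimensional blocking measures into ergodic components. The most general result known to us is \cite[theorem 1.16]{Kraaij}, which settles the case of finite $W$. For $W=\N$ it gives a sufficient condition on $b$, called $(\ast\ast)$, under which $\mu_\lambda$ is ergodic if and only if $\sum_x\lambda_x=\infty$. Kraaij showed that some condition is needed and asked what it should be.

\bigskip

We answer both questions. In section \ref{sec:stat} we classify the stationary product measures. In section \ref{sec:tail} we reduce their ergodicity to tail triviality of the partial sums. This reduction is stated for all stationary measures in \cite{Kraaij}, but section \ref{sec:rot} contains a counterexample, so an argument specific to product measures is required.

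In section \ref{sec:crit} we prove the main theorem, which replaces $(\ast\ast)$ by a necessary and sufficient condition. In section \ref{sec:strip} we show that no criterion in the form of single-site series covers every $b$.

\subsection{Main results}

Let $S$ be countably infinite, and let $W=\N=\{0,1,\dots\}$ or $W=\{0,\dots,N\}$ with $N\ge1$. For $\eta\in W^S$ put $\eta^{x,y}=\eta-\delta_x+\delta_y$. The generator acts on bounded local functions by
\[
Lf(\eta)=\sum_{x,y}p(x,y)b(\eta_x,\eta_y)\bigl(f(\eta^{x,y})-f(\eta)\bigr).
\]
The following two assumptions are in force throughout.

\begin{Ass}\label{ass:p}
The kernel $p\ge0$ vanishes on the diagonal and satisfies $\sup_x\sum_y(p(x,y)+p(y,x))<\infty$. The graph formed by the pairs with $p(x,y)+p(y,x)>0$ is connected.
\end{Ass}

\begin{Ass}\label{ass:b}
The function $b\geq 0$ is bounded, and $b(n,k)>0$ exactly when $n\ge1$ and $k+1\in W$.
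\end{Ass}

We use some standard facts, see \cite[sections I.2, I.3 and IV.4]{Liggett}, \cite[section 2]{Seth} and, for $W=\N$, \cite[section 1.1]{Kraaij}. The operator $L$ generates a Markov process $\eta(t)$ with semigroup $S_t$; the construction needs only the summability of $p$. A probability measure $\mu$ is stationary if and only if $\int Lf\,\dd\mu=0$ for all bounded local $f$. In that case these functions are a core for the generator in $L^2(\mu)$. We call $\mu$ ergodic if it is extremal among the stationary measures. This fails if and only if $\mu(\cdot\mid A)$ is stationary for some $A$ with $0<\mu(A)<1$.

\subsection{Stationary product measures and their invariant sets}

For $1\le k\in W$ and $s>0$ define
\[
g_k=\frac{b(k,0)}{b(1,k-1)},\qquad a_0=1,\qquad a_k=\frac1{g_1\cdots g_k},\qquad Z_s=\sum_{k\in W}a_ks^k .
\]
Note that $a_1=1$. Let $\Lambda=\{s>0: Z_s<\infty\}$ and put $\mu_s(k)=a_ks^k/Z_s$ for $s\in\Lambda$. For $\lambda\in\Lambda^S$ let $\mu_\lambda=\bigotimes_x\mu_{\lambda_x}$ and $J(x,y)=\lambda_xp(x,y)$.

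\begin{The}\label{the:stat}
A product measure whose marginals have full support is stationary if and only if it equals $\mu_\lambda$ for some $\lambda\in\Lambda^S$,
\begin{align}
a_{n+1}a_k\,b(n+1,k)&=a_{k+1}a_n\,b(k+1,n)&& (n,k,n+1,k+1\in W),\label{eq:C}\\
\textstyle\sum_xJ(x,y)&=\textstyle\sum_xJ(y,x)&& (y\in S),\label{eq:B}
\end{align}
and at least one of the following holds.
\begin{enumerate}[(a)]
\item $W=\N$ and $b(n,k)=b(n,0)$ for all $n,k$.
\item $b(n,k)-b(k,n)=b(n,0)-b(k,0)$ for all $n,k$, and $\lambda_x=\lambda_y$ whenever $J(x,y)\ne J(y,x)$.
\item $J$ is symmetric.
\end{enumerate}
If $p$ is irreducible, the only other stationary product measures are the point masses at the empty configuration and, for finite $W$, at the full one.
\end{The}

The three cases are those of \cite[proposition 1.15]{Kraaij}. Here the range is arbitrary, and both \eqref{eq:C} and the form of the marginals are conclusions.

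\bigskip

Call two configurations equivalent if they differ at finitely many sites and their difference sums to zero. Let $\cH$ be the $\sigma$-algebra of events that are unions of equivalence classes. For any enumeration of $S$, it is the tail $\sigma$-algebra of the partial sums of $\eta$ \cite[lemma 1.8]{Kraaij}.

\begin{The}\label{the:tail}
\begin{enumerate}[(a)]
\item Let $\mu_\lambda$ be stationary and $\mu_\lambda(A)>0$. Then $\mu_\lambda(\cdot\mid A)$ is stationary if and only if $A$ agrees with a set in $\cH$ up to a null set. In particular, $\mu_\lambda$ is ergodic if and only if $\cH$ is trivial under it.
\item There is a system with $W=\{0,\dots,5\}$ that has an ergodic stationary measure under which $\cH$ is not trivial. In this system \eqref{eq:C} holds, $p$ is irreducible and each site has finitely many neighbours.
\end{enumerate}
\end{The}

Part (b) contradicts one implication in theorem 1.6 and corollary 1.11(b) of \cite{Kraaij}. The proof there lets truncated semigroups converge on $L^2(\mu)$, although they need not preserve $\mu$. By part (a), the conclusions about product measures in that paper are unaffected. The degrees in our example are unbounded.

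\subsection{Ergodicity criteria}

For a law $Q$ on $\Z$ and $d\ge1$ let
\[
\omega_d(Q)=\sum_kQ(k)\wedge Q(k+d)=1-\|Q-\delta_d*Q\|,
\]
where $\|\cdot\|$ is total variation distance. We write $\omega_d(s)$ if $Q=\mu_s$. We write $\omega_d(B)$ if $Q$ is the law of $\Sigma_B=\sum_{x\in B}\eta_x$ under $\mu_\lambda$. For $q\ge2$ put
\[
\alpha(s)=1-\max_k\mu_s(k),\qquad \beta_q(s)=1-\max_r\mu_s(r+q\Z).
\]
If $q\nmid d$, then $k$ and $k+d$ are not in the same class modulo $q$, so
\begin{equation}\label{eq:compare}
\omega_d\le2\beta_q\le2\alpha\qquad(q\nmid d).
\end{equation}

We first record a criterion that is exact for every $b$. Given theorem \ref{the:tail}(a), it belongs to the classical theory of Orey \cite{Orey} and Mineka \cite{Mineka}. Its first condition is that of Rozanov \cite{Rozanov}.

\begin{Prop}\label{prop:blocks}
A stationary $\mu_\lambda$ is ergodic if and only if
\begin{enumerate}[(1)]
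\item $\sum_x\beta_q(\lambda_x)=\infty$ for every $q\ge2$, and
\item $\sum_j\omega_d(B_j)=\infty$ for some $d\ge1$ and some disjoint finite sets $B_j\subset S$.
\end{enumerate}
\end{Prop}

Two simpler conditions are necessary for ergodicity. One is $\sum_x(\lambda_x\wedge1)=\infty$, which says that there are infinitely many particles. The other is $\sum_x\alpha(\lambda_x)=\infty$, which says that $\mu_\lambda$ has no atoms. The main theorem identifies the rate functions for which each of them is sufficient.

\begin{The}\label{the:main}
Suppose that $b$ satisfies \eqref{eq:C} and that $\Lambda\ne\emptyset$. Let $w$ be either of the functions $s\mapsto s\wedge1$ and $\alpha$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $S$ and $p$, a stationary $\mu_\lambda$ is ergodic if and only if $\sum_xw(\lambda_x)=\infty$.
\item There are positive integers $K,K_2,K_3,\dots$ such that, on $\Lambda$,
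\begin{equation}\label{eq:main}
w\le K\sum_{d=1}^K\omega_d\qquad\text{and}\qquad w\le K_q\beta_q\quad\text{for every }q\ge2 .
\end{equation}
\end{enumerate}
If (ii) fails, then (i) fails for an irreducible nearest neighbour kernel on $\N$ and a reversible $\mu_\lambda$.
\end{The}

By theorem \ref{the:stat}, the hypotheses on $b$ only exclude systems without a stationary $\mu_\lambda$. The first choice of $w$ answers the question of \cite{Kraaij}.

\begin{Cor}\label{cor:particles}
Let $b$ be as in theorem \ref{the:main} and let $s^*=\sup\Lambda$. Ergodicity of a stationary $\mu_\lambda$ is equivalent to $\sum_x\lambda_x=\infty$, for all $S$, $p$ and $\lambda$, if and only if either $s^*\in\Lambda$, or
\[
\liminf_{s\uparrow s^*}\sum_{d=1}^K\omega_d(s)>0\ \text{ for some }K
\quad\text{and}\quad
\liminf_{s\uparrow s^*}\beta_q(s)>0\ \text{ for all }q\ge2 .
\]
\end{Cor}

The second choice of $w$ gives an explicit series.

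\begin{Cor}\label{cor:mono}
Suppose that $\sup_{j\le k}g_j/g_k<\infty$. A stationary $\mu_\lambda$ is ergodic if and only if
\[
\sum_x\ \sup_{1\le k\in W}\Bigl(\frac{\lambda_x}{g_k}\wedge\frac{g_k}{\lambda_x}\Bigr)=\infty .
\]
If the series converges and $k_x$ is a mode of $\mu_{\lambda_x}$, the ergodic components are the measures $\mu_\lambda(\cdot\mid\sum_x(\eta_x-k_x)=n)$, for those $n$ that have positive probability.
\end{Cor}

This covers finite $W$ and the counterexample of \cite[section 5]{Kraaij}. It also covers every misanthrope process, that is, every $b$ that is nondecreasing in its first and nonincreasing in its second argument.

One would like to have such a series for every $b$. Our last result shows that there is none.

\begin{The}\label{the:strip}
There is a rate function $b$ with $W=\N$, satisfying \eqref{eq:C} and $g_k\ge1$, with the following property. For $m,\ell\ge1$ let $\theta=2^{2^m}$ and $S=\Z\times\{1,\dots,\ell\}$. Let $p$ be the nearest neighbour kernel with rate $1/\theta$ to the left and rate $1$ in the other directions, and let $\lambda_{(x,i)}=\theta^{x+1/2}$. Then $\mu_\lambda$ is reversible, and it is ergodic if and only if $\ell>m$.
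\end{The}

\textit{Remarks}

1. Fix $k$ and take $m\ge k$. A series $\sum F(\lambda_{x_1},\dots,\lambda_{x_k})$ over distinct sites, with $F\ge0$, converges for $\ell=m$ if and only if it converges for $\ell=m+1$. Indeed, in both strips each $k$-tuple of columns is counted between $1$ and $(m+1)^k$ times. So for this $b$, ergodicity is not determined by the convergence of any family of such series with bounded $k$.

2. The case $m=\ell=1$ gives a non-ergodic product measure for a translation invariant kernel on $\Z$. It has no atoms and satisfies condition (1) of proposition \ref{prop:blocks}, because the same is true for $\ell=2$.

3. When $g_k\to\infty$, condition $(\ast\ast)$ of \cite{Kraaij} requires $a_k^2\le Ca_{k-d}a_{k+d}$ for all $k\geq d$ and all $d$ in a finite set with greatest common divisor $1$. For $C\ge1$ this gives $\omega_d(s)\ge\mu_s[d,\infty)/(2\sqrt C)$. By \eqref{eq:compare}, the conditions of corollary \ref{cor:particles} follow. They are strictly weaker. Take $a_k=1/k!$, divided by a further $\sqrt k$ when $k$ is a power of $2$, and $b(n,k)=\1_{n\ge1}a_{k+1}/a_k$. Then $g_k\to\infty$ and $a_k^2/(a_{k-d}a_{k+d})$ is unbounded for every $d$. But $\mu_s$ approaches the Poisson law of mean $s$ in total variation as $s\to\infty$, so $\omega_1(s)\to1$.

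\section{Proof of theorem \ref{the:stat}}\label{sec:stat}

Let $\mu=\bigotimes_xm_x$, where each $m_x$ has full support. For $n,k\in W$ define
\[
\Phi_{xy}(n,k)=p(x,y)\Bigl[b(n+1,k-1)\frac{m_x(n+1)m_y(k-1)}{m_x(n)m_y(k)}-b(n,k)\Bigr],
\]
where the first term is zero if $k=0$ or $n+1\notin W$. Put $\Psi_{xy}(n,k)=\Phi_{xy}(n,k)+\Phi_{yx}(k,n)$. The next lemma is what removes the finite range assumption.

\begin{Lem}\label{lem:pairs}
The measure $\mu$ is stationary if and only if, for all sites and all $n,k\in W$,
\begin{align}
\Psi_{xy}(n,k)&=\Psi_{xy}(n,0)+\Psi_{xy}(0,k),\label{eq:two}\\
\textstyle\sum_x\Psi_{xy}(0,k)&=0.\label{eq:one}
\end{align}
Under \eqref{eq:two}, the series in \eqref{eq:one} converges absolutely.
\end{Lem}

\begin{proof}
If $f$ is bounded and depends on the coordinates in a finite set $B$, a change of variables gives
\begin{equation}\label{eq:adjoint}
\int Lf\,\dd\mu=\sum_{\{x,y\}\cap B\ne\emptyset}\int f(\eta)\Psi_{xy}(\eta_x,\eta_y)\,\mu(\dd\eta).
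\end{equation}
The sum converges absolutely, since $\int|\Psi_{xy}|\,\dd\mu\le2\|b\|_\infty(p(x,y)+p(y,x))$.

Let $e_{x,n}=\1_{\eta_x=n}/m_x(n)-\1_{\eta_x=0}/m_x(0)$, so that $\int e_{x,n}h(\eta_x)\,\dd\mu=h(n)-h(0)$. Consider the products of such functions over distinct sites of $B$, including the empty product. By induction on $|B|$, an integrable function of $\eta_B$ that is orthogonal to all of them vanishes. So it is enough to test \eqref{eq:adjoint} on these products.

The empty product gives zero. So does a product of three or more factors, because in each term some factor is centred and independent of the rest. As $\Psi_{xy}(0,0)=0$, the product $e_{x,n}e_{y,k}$ gives the difference of the two sides of \eqref{eq:two}. If \eqref{eq:two} holds, then for $f=e_{y,k}$ the terms of \eqref{eq:adjoint} are those of \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of theorem \ref{the:stat}]
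We first solve \eqref{eq:one}. With $\lambda_x=m_x(1)/m_x(0)$ it reads, for $k\ge1$,
\[
b(1,k-1)\frac{m_y(k-1)}{m_y(k)}\sum_xJ(x,y)=\frac{b(k,0)}{\lambda_y}\sum_xJ(y,x).
\]
For $k=1$ this is \eqref{eq:B}. The two sums are then equal, and they are positive because $y$ has a neighbour. The other equations say that $m_y(k)/m_y(k-1)=\lambda_y/g_k$. So \eqref{eq:one} is equivalent to \eqref{eq:B} together with $\mu=\mu_\lambda$.

\bigskip

Next we solve \eqref{eq:two} for $\mu_\lambda$ and a pair with $J(x,y)+J(y,x)>0$. Put
\[
F(n,k)=a_{n+1}a_kb(n+1,k),\qquad D(n,k)=F(n,k)-F(k,n).
\]
Here $F(n,k)=0$ unless $n,k,n+1,k+1\in W$, and $a_n=0$ outside $W$. Then \eqref{eq:C} says that $D=0$. The definition of $a$ gives $F(n,0)=F(0,n)=:c_n$. Let
\[
\theta=\lambda_x/\lambda_y,\qquad j=J(x,y)-J(y,x),
\]
\[
H(n,k)=J(x,y)F(n,k)-J(y,x)F(k,n).
\]
Substitution gives $\lambda_xa_na_k\Psi_{xy}(n,k)=\theta H(n,k-1)-H(n-1,k)$. Hence \eqref{eq:two} becomes
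\begin{equation}\label{eq:rec}
\theta H(n,k-1)-H(n-1,k)=j\,(\theta a_nc_{k-1}-c_{n-1}a_k),\qquad n,k\ge0 .
\end{equation}
If $n$ or $k$ is outside $W$, both sides vanish. There are three cases.

\textit{Case 1: $j=0$.} The equation is $\theta D(n,k-1)=D(n-1,k)$. Since $D(-1,\cdot)=0$, it is equivalent to $D=0$.

\textit{Case 2: $j\ne0$ and $\theta=1$.} Add \eqref{eq:rec} to the same equation with $n$ and $k$ exchanged. Since
\begin{equation}\label{eq:HD}
H(n,k)-H(k,n)=(J(x,y)+J(y,x))D(n,k),
\end{equation}
we get $D(n,k-1)=D(n-1,k)$, and so $D=0$. When $D=0$ we have $H=jF$, and \eqref{eq:rec} divided by $ja_na_k$ is the identity for $b$ in (b). These two cases follow the homogeneous computation in \cite[section 3.2]{FGS}.

\textit{Case 3: $j\ne0$ and $\theta\ne1$.} Multiply \eqref{eq:rec} by $\theta^n$ and sum over $n+k=m+1$. The left side telescopes to zero, so
\[
\sum_{n+l=m}\theta^na_nc_l=\sum_{n+l=m}\theta^nc_na_l\qquad(m\ge0).
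\]
Thus the formal power series $(\sum c_nz^n)/(\sum a_nz^n)$ is invariant under $z\mapsto\theta z$. It is therefore constant, which means that $c_n=c_0a_n$. This excludes finite $W$, where $c_N=0$. For $W=\N$, equation \eqref{eq:rec} has exactly one solution with $H(-1,\cdot)=0$, namely $H(n,k)=jc_0a_na_k$. Then $D=0$ by \eqref{eq:HD}, so $F(n,k)=c_0a_na_k$, which gives (a). Conversely, under (a) the function $F$ has this form, and \eqref{eq:rec} holds for every pair.

All cases force \eqref{eq:C}. If some pair is in case 3 we obtain (a). If none is, but some pair is in case 2, we obtain (b). Otherwise we obtain (c). The same analysis proves sufficiency. Note that sufficiency uses neither connectedness nor that $S$ is infinite.

\bigskip

Finally, let $p$ be irreducible and let $\mu$ be a stationary product measure whose marginals have supports $W_x$. Suppose that $p(x,y)b(n,k)>0$ with $n\in W_x$ and $k\in W_y$. Then $n-1\in W_x$ and $k+1\in W_y$, since otherwise the indicator $f$ of $\{\eta_x=n-1,\eta_y=k+1\}$ would satisfy $\int Lf\,\dd\mu>0$.

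Call $x$ empty if $W_x=\{0\}$, and full if $W$ is finite and $W_x=\{N\}$. By the above, being non-empty propagates forwards along $p$ and being non-full propagates backwards. So unless all sites are empty or all are full, no site is either. In that case every $W_x$ is closed under steps up and down within $W$, and $W_x=W$.
\end{proof}

\section{Proof of theorem \ref{the:tail}(a)}\label{sec:tail}

Write $\mu=\mu_\lambda$. Changing finitely many coordinates preserves null sets, so the saturation of a null set under the equivalence relation is null.

\begin{proof}[Proof of theorem \ref{the:tail}(a)]
The first implication is the Dirichlet form argument of \cite{Seth,Kraaij}. If $\mu(\cdot\mid A)$ is stationary, then $\int_AS_t\1_A\,\dd\mu=\mu(A)$, and hence $S_t\1_A=\1_A$ almost surely. There are therefore bounded local $f_n$ with $f_n\to\1_A$ almost surely and in $L^2(\mu)$, and $Lf_n\to0$ in $L^2(\mu)$. Since $\int L(f_n^2)\,\dd\mu=0$,
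\[
\frac12\sum_{x,y}p(x,y)\int b(\eta_x,\eta_y)\bigl(f_n(\eta^{x,y})-f_n(\eta)\bigr)^2\dd\mu=-\int f_nLf_n\,\dd\mu\longrightarrow0 .
\]
By Fatou's lemma, $\1_A$ is almost surely unchanged by each jump of positive rate, and so also by its inverse. By connectedness these moves generate the equivalence relation. Thus $A$ differs from its saturation by a null set.

\bigskip

For the converse we approximate $L$ by finite systems that conserve particles and also preserve $\mu$. The idea is to feed the current that leaves a finite set back in where current enters.

Let $J^+(x,y)=(J(x,y)-J(y,x))^+$. By \eqref{eq:B}, $\sum_yJ^+(x,y)=\sum_yJ^+(y,x)<\infty$. Partition $S$ into cells: a single cell in case (a) of theorem \ref{the:stat}, and the level sets of $\lambda$ otherwise. Then $J^+$ vanishes between different cells. For finite $B\subset S$ and $x\in B$ put
\[
o_x=\sum_{y\notin B}J^+(x,y),\qquad i_x=\sum_{y\notin B}J^+(y,x).
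\]
For each cell $V$ we have $\sum_{x\in V\cap B}o_x=\sum_{x\in V\cap B}i_x=:m_V$. Define $J_B$ on $B\times B$ by adding $o_xi_y/m_V$ to $J(x,y)$ whenever $x\ne y$ lie in the same cell $V$ and $m_V>0$.

The net outflow of $J$ from $x$ within $B$ is $i_x-o_x$, and that of the added terms is $o_x-i_x$. So $J_B$ satisfies \eqref{eq:B} on $B$. It also falls under the same case of theorem \ref{the:stat} as $J$. Let $L_B$ be the generator with kernel $J_B(x,y)/\lambda_x$ on $B$. Conditioning on the configuration outside $B$, we get $\int L_Bh\,\dd\mu=0$ for every bounded measurable $h$.

Let $A\in\cH$, and let $f$ be bounded and depend on a finite set $T\subset B$. Then
\[
\int_AL_Bf\,\dd\mu=\int L_B(\1_Af)\,\dd\mu=0 .
\]
It remains to show that $L_Bf\to Lf$ in $L^1(\mu)$ as $B\uparrow S$. The total rate of the deleted jumps that involve $T$ tends to zero by assumption \ref{ass:p}. An added jump from $x$ to $y$ has mean rate
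\[
\frac{o_xi_y}{m_V}\cdot\frac1{\lambda_x}\int b(\eta_x,\eta_y)\,\dd\mu .
\]
In case (a) the second factor equals $b(1,0)$. Otherwise $\lambda_x=\lambda_y$, and if $x$ or $y$ is in $T$ this factor is at most $\|b\|_\infty/\min_T\lambda$. So the added jumps that involve $T$ have total mean rate at most $C_T\sum_{z\in T}(o_z+i_z)$, which tends to zero. We conclude that $\int_ALf\,\dd\mu=0$.
\end{proof}

\section{Proof of theorem \ref{the:main} and its corollaries}\label{sec:crit}

We write $\PR$ for $\mu_\lambda$ and identify $S$ with $\{1,2,\dots\}$. Let $Q_{m,n}$ be the law of $\eta_{m+1}+\dots+\eta_n$. By the triangle inequality,
\[
G=\Bigl\{d\in\Z:\ \lim_{n\to\infty}\|Q_{m,n}-\delta_d*Q_{m,n}\|=0\text{ for all }m\ge1\Bigr\}
\]
is a subgroup of $\Z$. The first two lemmas are classical, and we include their short proofs.

\begin{Lem}\label{lem:G}
$\cH$ is trivial if and only if $G=\Z$.
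\end{Lem}

\begin{proof}
Let $\Sigma_n=\eta_1+\dots+\eta_n$. The $\sigma$-algebras $\cH_n=\sigma(\Sigma_n,\eta_{n+1},\eta_{n+2},\dots)$ decrease to $\cH$. Let $A$ be an event that prescribes values of $\eta_1,\dots,\eta_m$ with sum $k$. For $n\ge m$,
\[
\E\bigl|\PR[A\mid\cH_n]-\PR[A]\bigr|=2\,\PR[A]\,\|\delta_k*Q_{m,n}-Q_{0,n}\|.
\]
By backward martingale convergence, $\cH$ is trivial if and only if this tends to zero for all such $A$. If it does, taking $k=0$ and $k=1$ gives $1\in G$. Conversely it does if $G=\Z$, because $Q_{0,n}$ is a mixture of translates of $Q_{m,n}$ with weights independent of $n$.
\end{proof}

\begin{Lem}[Mineka coupling]\label{lem:mineka}
Let $X_1,X_2,\dots$ be independent, with values in $\Z$ or in $\Z/q\Z$. Let $e$ be an element of that group and put $r_j(k)=\PR[X_j=k]\wedge\PR[X_j=k+e]$. If $\sum_{j,k}r_j(k)=\infty$, the sequence can be coupled with a copy $(X_j')$ so that, almost surely, $\sum_{j\le n}X_j=e+\sum_{j\le n}X'_j$ for all large $n$.
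\end{Lem}

\begin{proof}
For each $k$, let $(X_j,X_j')$ put mass $r_j(k)/2$ on each of $(k,k+e)$ and $(k+e,k)$, and put the remaining mass on the diagonal. The difference of the sums is $e$ times a simple symmetric random walk with pauses. By Borel-Cantelli this walk moves infinitely often, so it hits $1$. From then on take $X_j'=X_j$.
\end{proof}

Apply this to those block sums $\Sigma_{B_j}$ that do not involve $\eta_1,\dots,\eta_m$. Convolution does not increase total variation distance, so for disjoint finite sets $B_j$,
\begin{equation}\label{eq:inG}
\sum_j\omega_d(B_j)=\infty\quad\Longrightarrow\quad d\in G .
\end{equation}

\begin{proof}[Proof of proposition \ref{prop:blocks}]
By theorem \ref{the:tail}(a) and lemma \ref{lem:G}, ergodicity is equivalent to $G=\Z$. Given $q$, let $u_x$ be a most likely residue of $\eta_x$ modulo $q$.

If $\sum_x\beta_q(\lambda_x)<\infty$, then almost surely $\eta_x\equiv u_x$ for all but finitely many $x$. The sum $\sum_x(\eta_x-u_x)$, taken in $\Z/q\Z$, is $\cH$-measurable. It is not almost surely constant, since it changes when one coordinate is changed from $0$ to $1$. So (1) is necessary. If $1\in G$, there are consecutive intervals $B_j$ with $\omega_1(B_j)\ge1/2$. So (2) is necessary too.

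Now assume (1) and (2). By \eqref{eq:inG}, $G=q\Z$ for some $q\ge1$. Suppose that $q\ge2$. By (1) there is $e\in\{1,\dots,q-1\}$ with $\sum_x\PR[\eta_x\equiv u_x+e]=\infty$. Fix $m$. Couple the residues of $\eta_{m+1},\eta_{m+2},\dots$ by lemma \ref{lem:mineka}, and sample the variables given their residues. Then
\[
\Delta_l=e+\sum_{m<x\le l}(\eta'_x-\eta_x)
\]
lies in $G$ for all large $l$, almost surely. For $n\ge l$,
\[
\|Q_{m,n}-\delta_e*Q_{m,n}\|\le\E\,\|Q_{l,n}-\delta_{\Delta_l}*Q_{l,n}\|.
\]
As $n\to\infty$, the upper limit of the right side is at most $\PR[\Delta_l\notin G]$. Letting $l\to\infty$ gives $e\in G$, a contradiction.
\end{proof}

To prove that \eqref{eq:main} is necessary we need invariant sets that do not come from congruences. They arise when block sums live on well separated scales, as in rank one constructions in ergodic theory.

\begin{Lem}\label{lem:sep}
Let $B_1,B_2,\dots$ be a partition of $S$ into finite nonempty sets and put $Y_n=\Sigma_{B_1}+\dots+\Sigma_{B_n}$. Suppose there are $z_j\in\Z$, $R_j\ge0$ and $\Gamma_j\subset\Z$ such that distinct points of $\Gamma_j$ are more than $2R_j$ apart and, almost surely,
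\begin{equation}\label{eq:sep}
\Sigma_{B_j}\in\Gamma_j\quad\text{and}\quad|Y_{j-1}-z_j|\le R_j
\end{equation}
for all large $j$. Then $\cH$ is not trivial.
\end{Lem}

\begin{proof}
Let $A_n$ be the event that \eqref{eq:sep} holds for all $j>n$, so that $\PR[A_n]\to1$. Take equivalent $\eta,\eta'\in A_n$. Then $Y_j=Y_j'$ for large $j$. If $Y_j=Y_j'$ and $j>n$, then
\[
|\Sigma_{B_j}-\Sigma'_{B_j}|=|Y_{j-1}-Y'_{j-1}|\le2R_j,
\]
so both differences vanish. By downward induction $Y_n=Y_n'$.

The saturations of the events $A_n\cap\{Y_n=k\}$, $k\in\N$, are therefore disjoint sets in $\cH$. For large $n$ at least two of them have positive probability, because $\max_k\PR[Y_n=k]\le\max_k\PR[Y_1=k]<1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{the:main}]
For $s\le s_0\in\Lambda$ we have
\begin{equation}\label{eq:small}
\alpha(s)\le Z_s-1\le sZ_{s_0}/s_0,\qquad \omega_1(s)\ge(s\wedge1)/Z_{s_0}.
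\end{equation}
So for both choices, $0<w\le1$ and $\alpha\le Cw$ for some $C$. In particular, if $\sum_xw(\lambda_x)<\infty$, then condition (1) of proposition \ref{prop:blocks} fails and $\mu_\lambda$ is not ergodic. If \eqref{eq:main} holds and $\sum_xw(\lambda_x)=\infty$, then both conditions of that proposition hold, with single sites as blocks. This proves that (ii) implies (i).

\bigskip

For the converse, note that any profile $\lambda\in\Lambda^\N$ is reversible for the kernel $p(x,y)=\1_{|x-y|=1}(1\wedge\lambda_y/\lambda_x)$. So it suffices to find a profile with $\sum_xw(\lambda_x)=\infty$ for which $\cH$ is not trivial. It will consist of consecutive blocks $B_j$ of $n_j$ sites, on which $\lambda$ equals $s_j$.

Suppose that the second inequality in \eqref{eq:main} fails for some $q$ and every $K_q$. Choose $s_j$ with $\beta_q(s_j)\le2^{-j}w(s_j)$, and let $n_j=\lceil1/w(s_j)\rceil$. Then $1\le n_jw(s_j)\le2$. Hence $\sum_xw(\lambda_x)=\infty$ and $\sum_x\beta_q(\lambda_x)<\infty$, as required.

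Suppose instead that the first inequality fails for every $K$. We construct the blocks one at a time. Given $B_1,\dots,B_{j-1}$, choose an integer $R_j\ge1$ with $\PR[Y_{j-1}>R_j]\le2^{-j}$. Then choose $s_j$ and $n_j$ with
\[
\sum_{d=1}^{2R_j}\omega_d(s_j)\le2^{-j}w(s_j),\qquad n_j=\Bigl\lceil\frac1{jw(s_j)}\Bigr\rceil .
\]
We have $1/j\le n_jw(s_j)\le2$, so $\sum_xw(\lambda_x)=\infty$. If $n_j\ge2$, then moreover $n_jw(s_j)\le2/j$.

Let $M_j$ be the set of $k$ such that $\mu_{s_j}(k)>\mu_{s_j}(l)$ whenever $0<|k-l|\le2R_j$. Its points are more than $2R_j$ apart. If $k\notin M_j$, then $\mu_{s_j}(k)=\mu_{s_j}(k)\wedge\mu_{s_j}(l)$ for some such $l$. Hence
\[
\mu_{s_j}(M_j^c)\le2\sum_{d=1}^{2R_j}\omega_d(s_j)\le2^{1-j}w(s_j).
\]
Let $k_j$ be a mode of $\mu_{s_j}$ and let $\Gamma_j=(n_j-1)k_j+M_j$. Then $\Sigma_{B_j}\in\Gamma_j$, unless some coordinate in $B_j$ lies outside $M_j$ or two coordinates differ from $k_j$. The first event has probability at most $2^{2-j}$. The second is impossible if $n_j=1$, and otherwise has probability at most $(n_j\alpha(s_j))^2\le4C^2/j^2$. Both bounds are summable. By Borel-Cantelli, lemma \ref{lem:sep} applies with $z_j=0$.
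\end{proof}

\begin{proof}[Proof of corollary \ref{cor:particles}]
Take $w(s)=s\wedge1$. By \eqref{eq:small} and \eqref{eq:compare}, inequalities of the form \eqref{eq:main} hold on $(0,s_0]$ for every $s_0\in\Lambda$. This settles the case $s^*\in\Lambda$. Otherwise only $s\uparrow s^*$ matters, and there $w$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:mono}]
Let $C=\sup_{j\le k}g_j/g_k\ge1$ and $s\in\Lambda$. Put $r_k=s/g_k=\mu_s(k)/\mu_s(k-1)$, with $r_0=\infty$ and $r_k=0$ for $k\notin W$. The summand in the corollary is $\rho(s)=\sup_k(r_k\wedge r_k^{-1})$.

Let $m\ge0$ be the first index with $r_{m+1}\le1$, and let $\sigma=r_{m+1}\vee r_m^{-1}\le1$. Then $r_k\le C\sigma$ for $k>m$ and $r_k^{-1}\le C\sigma$ for $k\le m$. Thus $\sigma\le\rho(s)\le C\sigma$.

Let $t=1-\mu_s(m)$. The neighbours of $m$ give $t\ge\sigma(1-t)$, so $t\ge\sigma/2$. We also have $t\le4C\sigma$. This is trivial if $C\sigma>1/2$, and otherwise it follows from $t\le2\sum_{i\ge1}(C\sigma)^i$. Finally, $\mu_s(k)\wedge\mu_s(k+1)$ equals $\mu_s(k)$ for $k<m$ and is at least $\mu_s(k+1)/C$ for $k\ge m$. Therefore
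\[
\alpha(s)\le t\le C\omega_1(s)\le2C\beta_q(s)\le2C\alpha(s).
\]
So \eqref{eq:main} holds for $w=\alpha$, and $\rho/\alpha$ is bounded above and below. The criterion follows from theorem \ref{the:main}.

If the series converges, then almost surely $\eta_x=k_x$ for all but finitely many $x$. Among such configurations, the level sets of $\sum_x(\eta_x-k_x)$ are the equivalence classes. Theorem \ref{the:tail}(a) now gives the decomposition.
\end{proof}

\section{Product measures whose ergodicity depends on the width of a strip}\label{sec:strip}

We first show that a single rate function can imitate an arbitrary sequence of marginals.

\begin{Lem}\label{lem:embed}
Let $\nu_1,\nu_2,\dots$ be finitely supported laws on $\N$. There are integers $h_j\geq 1$ and a rate function $b\le1$ with $W=\N$, satisfying \eqref{eq:C}, $g_k\ge1$ and $\Lambda=(0,\infty)$, such that
\[
\|\mu_{2^j}-\delta_{h_j}*\nu_j\|\le3\cdot2^{-j}\qquad(j\ge1).
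\]
\end{Lem}

\begin{proof}
We define polynomials $T_j(s)=c_j\sum_k\nu_j(k)(2^{-j}s)^{h_j+k}$ recursively. First take $c_j\ge1$ with $\sum_{i<j}T_i(2^j)\le2^{-j}c_j$. Then take $h_j$ with $c_j2^{-h_j}\le2^{-j}$, so that $h_j\ge j$ and $T_j\le2^{-j}$ on $[0,2^{j-1}]$. The function $T(s)=\sum_jT_j(s)=\sum_lt_ls^l$ is entire, with $t_0=0$ and $T(2^j)\le c_j(1+2^{1-j})$.

Let $a'_k=\sum_{l\ge k}t_l$ and $a_k=a_k'/a_0'$. This sequence is positive and nonincreasing, with $a_0=a_1=1$. For $s>1$,
\[
\sum_ka_k's^k=\sum_lt_l(1+s+\dots+s^l)\le\frac{T(s)}{1-1/s}.
\]
The measure $k\mapsto a_k'2^{jk}$ thus has total mass at most $c_j(1+2^{1-j})/(1-2^{-j})$. It also dominates $c_j\,\delta_{h_j}*\nu_j$. Normalising gives the stated bound. The rate function $b(n,k)=\1_{n\ge1}a_{k+1}/a_k$ has weights $a_k$ and all the required properties.
\end{proof}

Let $m_j\geq 1$ be such that $j/2^{m_j-1}$ is an odd integer. Define recursively
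\[
R_j=j+\sum_{i<j}m_iD_i,\qquad N_j=2R_j+m_j+1,\qquad D_j=(m_j+1)N_j+1,
\]
and let $\nu_j$ be uniform on $\{0,N_j,D_j\}$. For $m_j=1$ this is the pattern of Chacon's transformation \cite{Chacon}. The link between such constructions and tails of random walks is due to Connes and Woods \cite{CW}.

\begin{proof}[Proof of theorem \ref{the:strip}]
Take $b$ from lemma \ref{lem:embed}, and fix $m$ and $\ell$. The function $J$ is symmetric, so $\mu_\lambda$ is reversible by \eqref{eq:C}. On the column $x\ge0$ we have $\lambda=2^j$, where $j=j(x)=2^{m-1}(2x+1)$ and $m_j=m$.

Suppose that $\ell>m$. The sum over the column $x\geq 0$ takes each of the consecutive values $\ell h_j+(m+1)N_j$ and $\ell h_j+D_j$ with probability at least $3^{-\ell}-3\ell2^{-j}$. By \eqref{eq:inG} we have $1\in G$, so $\mu_\lambda$ is ergodic.

Suppose that $\ell\le m$. We apply lemma \ref{lem:sep} to the blocks $\{x,-1-x\}\times\{1,\dots,\ell\}$, $x\ge0$. Almost surely, for all large $x$, the column $-1-x$ is empty and every coordinate in the column $x$ lies in $h_j+\{0,N_j,D_j\}$. This follows from Borel-Cantelli. The block sum then lies in
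\[
\bigl\{\ell h_j+(u+(m+1)v)N_j+v\ :\ 0\le u,v\le m\bigr\}.
\]
Different pairs $(u,v)$ give different values of $u+(m+1)v$. So the points of this set are at least $N_j-m>2R_j$ apart.

The total over the earlier blocks differs from $\ell\sum_{0\le y<x}h_{j(y)}$ by at most $R_j-j$ plus a finite random constant, which accounts for the exceptional blocks. For large $x$ this is at most $R_j$. Hence $\cH$ is not trivial, and $\mu_\lambda$ is not ergodic.
\end{proof}

\section{An ergodic measure with a non-trivial tail}\label{sec:rot}

We prove theorem \ref{the:tail}(b) by building a system with a tail variable that rotates in time, although no single jump changes it. Rotating states were constructed for non-conservative dynamics by Jahnel and K\"ulske \cite{JK}, following a proposal of Maes and Shlosman. In our example a periodic signal is passed down through a sequence of layers.

Let $W=\{0,\dots,5\}$, $u(k)=4^k\1_{k\ge1}$, $v(k)=4^{k+1}\1_{k\le4}$ and $b(n,k)=u(n)v(k)$. Then $a_k=1$ and \eqref{eq:C} holds. Integrals over the circle are normalised to total mass one.

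\subsection{A single site amplifies a slow signal}

The chain on $W$ with birth rates $sv(k)$ and death rates $u(k)$ has stationary law $\mu_s$, and
\begin{equation}\label{eq:gain}
\frac{\dd}{\dd s}\log\mu_s(u)\Big|_{s=1}=\frac{\sum_kku(k)}{\sum_ku(k)}-\frac52=\frac{6372}{1364}-\frac52>2 .
\end{equation}
Let $s(\phi)=1+\varepsilon\cos\phi$ with $0<\varepsilon<1/2$, let $\tau>0$, and use the birth rates $s(\tau t)v(k)$ at time $t$. The forward equation contracts total variation distance at an exponential rate that is uniform in $\varepsilon$ and $\tau$. So it has a periodic solution $t\mapsto\gamma_{\tau t}$, where $\gamma_\phi$ is a law on $W$ that is smooth and $2\pi$-periodic in $\phi$. The difference $\gamma_{\tau t}-\mu_{s(\tau t)}$ solves the same equation with a source term of mass zero and size $O(\tau)$. Hence $\sup_\phi\|\gamma_\phi-\mu_{s(\phi)}\|=O(\tau)$.

Put
\[
U_0=\int\gamma_\phi(u)\,\dd\phi,\qquad U_1=\int e^{-i\phi}\gamma_\phi(u)\,\dd\phi,\qquad v_0=\int\gamma_\phi(v)\,\dd\phi .
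\]
Then $U_1/U_0$ equals $\varepsilon/2$ times the derivative in \eqref{eq:gain}, up to $O(\varepsilon^2+\tau)$. We can therefore fix $\varepsilon$ and then $\tau$ so that $|U_1|>\varepsilon U_0$. The function $\kappa(\psi)=1/U_0+\varepsilon\,\mathrm{Re}(e^{-i\psi}/U_1)$ is then strictly positive, and
\begin{equation}\label{eq:fixed}
\int\kappa(\psi)\gamma_{\phi+\psi}(u)\,\dd\psi=s(\phi).
\end{equation}

\subsection{Proof of theorem \ref{the:tail}(b)}

Let $S$ be the disjoint union of layers $V_n$, $n\ge1$, where $V_n$ consists of $M_n=2^{n^3}$ equally spaced points of the circle. For $x\in V_n$ and $y\in V_{n+1}$ put
\[
p(y,x)=\frac{\kappa(y-x)}{M_{n+1}},\qquad p(x,y)=\frac1{v_0M_{n+1}},
\]
and let $p$ vanish otherwise. This kernel is irreducible and satisfies assumption \ref{ass:p}. A site $x\in V_n$ receives particles from $V_{n+1}$ at rate $I_x(\eta)v(\eta_x)$ and sends particles there at rate $O_x(\eta)u(\eta_x)$, where
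\[
I_x(\eta)=\sum_{y\in V_{n+1}}p(y,x)u(\eta_y),\qquad O_x(\eta)=\sum_{y\in V_{n+1}}p(x,y)v(\eta_y).
\]
Its exchanges with $V_{n-1}$ have total rate $O(M_{n-1}/M_n)=O(2^{-n^2})$. Below, $C$ and $c$ denote positive constants that do not depend on $n$ or $t$.

\bigskip

Let $\xi_x(t)$, $x\in S$, be independent chains with birth rates $s(x+\tau t)v(k)$, death rates $u(k)$ and laws $\gamma_{x+\tau t}$. Start the particle system from $\eta(0)=\xi(0)$ and couple as follows. While $\eta_x=\xi_x$, the chain $\xi_x$ copies the exchanges of $x\in V_n$ with $V_{n+1}$ at the largest possible rate, and uses its own clocks for its remaining rate. While $\eta_x\ne\xi_x$, it uses only its own clocks. A jump of $\eta$ is copied by at most one chain. So the chains have the right intensities and never jump simultaneously, and they are indeed independent.

Let $\delta_n(t)=\max_{x\in V_n}\PR[\eta_x(t)\ne\xi_x(t)]$. Disagreements at $x\in V_n$ are created at rate at most
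\[
C\bigl(|I_x(\eta(t))-s(x+\tau t)|+|O_x(\eta(t))-1|+2^{-n^2}\bigr).
\]
Replacing $\eta$ by $\xi$ changes the mean of this expression by at most $C\delta_{n+1}(t)$. The variables $I_x(\xi(t))$ and $O_x(\xi(t))$ have variance $O(1/M_{n+1})$. By \eqref{eq:fixed} and the definition of $v_0$, their means are Riemann sums for $s(x+\tau t)$ and $1$, with error $O(1/M_{n+1})$. So the mean creation rate is at most $C(\delta_{n+1}(t)+2^{-n^2})$.

Given the past, a disagreement ends within one time unit with probability bounded below, because $\eta_x$ may stand still while $\xi_x$ walks to it. Consequently
\[
\delta_n(t)\le C\int_0^te^{-c(t-r)}\bigl(\delta_{n+1}(r)+2^{-n^2}\bigr)\,\dd r .
\]
Iterating $k$ times and using $\delta_{n+k}\le1$ gives
\[
\delta_n(t)\le\sum_{l=0}^{k-1}(C/c)^{l+1}2^{-(n+l)^2}+\frac{(Ct)^k}{k!}.
\]
Letting $k\to\infty$ shows that $\sup_t\delta_n(t)=O(2^{-n^2})$. Now define the local functions
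\[
X_n(\eta)=\frac1{U_1M_n}\sum_{x\in V_n}e^{-ix}u(\eta_x).
\]
The same comparison with $\xi$ yields
\begin{equation}\label{eq:rotate}
\sup_{t\ge0}\E\bigl|X_n(\eta(t))-e^{i\tau t}\bigr|\le C2^{-n^2}.
\end{equation}

\bigskip

It remains to pass to an ergodic measure. The process is Feller on a compact space. So the function
\[
f_n(\eta)=|X_{n+1}(\eta)-X_n(\eta)|+\bigl||X_n(\eta)|-1\bigr|+\E_\eta\bigl|X_n(\eta(\pi/\tau))+X_n(\eta)\bigr|
\]
is continuous, and the time averages of the law of $\eta(t)$ have a stationary limit point $\mu$. By \eqref{eq:rotate}, $\int f_n\,\dd\mu\le C2^{-n^2}$, so $\sum_nf_n$ is $\mu$-integrable. Since $\mu$ is a mixture of ergodic stationary measures, $\sum_nf_n$ is integrable under some ergodic stationary measure $\nu$.

Under $\nu$ the limit $X=\lim_nX_n$ exists almost surely and $|X|=1$. Moreover, the stationary process satisfies $X(\eta(\pi/\tau))=-X(\eta(0))$ almost surely. So $X$ is not $\nu$-almost surely constant. Changing finitely many coordinates does not affect $X$, and hence $X$ is $\cH$-measurable. Thus $\cH$ is not trivial under $\nu$. \qed

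\end{document}
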